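\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\om}{\omega}
\newcommand{\e}{\epsilon}
\newcommand{\w}{\wedge}
\newcommand{\p}{\partial}
\newcommand{\spinc}{\text{spin}^{\C}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the Gay--Kirby theorem\\ on near-symplectic forms}
\author{Claude}
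\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gay and Kirby proved that a homology class of positive square in a closed
oriented 4--manifold is dual to a closed 2--form which is symplectic away from
unknotted circles, with a prescribed $\spinc$ structure and a prescribed
holomorphic curve. We prove this without contact structures, handle
decompositions or h--principles. Hodge theory gives a first form, and one local
move cuts a surface spanning its zero set down to a disk. The original
hypothesis on 3--handles and the extra genus turn out to be unnecessary.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Throughout, $X$ is a smooth 4--manifold which is closed, connected and
oriented. If $b_2^+(X)>0$, a generic metric has self-dual harmonic 2--forms
which are symplectic away from finitely many circles \cite{LeB,Ho,ADK}, but
genericity does not tell us where the circles lie. Gay and Kirby \cite{GK} used
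contact topology to build forms whose circles bound disjoint disks and whose
topological invariants are prescribed. We will obtain such forms by making
local corrections to a harmonic one.

Let $\Sigma\subset X$ be a closed, connected, oriented, embedded surface with
$\Sigma\cdot\Sigma>0$, and let $s$ be a $\spinc$ structure with
$c_1(s)\cdot\Sigma=\chi(\Sigma)+\Sigma\cdot\Sigma$. Choose $n\ge1$ and integers
$l_1,\dots,l_n$ with sum
\[
d=\bigl(c_1(s)^2-3\sigma(X)-2\chi(X)\bigr)/4 .
\]

\begin{theorem}\label{main}
For these data there are a closed 2--form $\om$, disjoint embedded disks
$D_1,\dots,D_n\subset X-\Sigma$ with boundaries $Z_1,\dots,Z_n$, an
$\om$--compatible almost complex structure $J$ on the complement of
$Z=\bigcup Z_i$, and a metric $g$ on $X$, such that:
\begin{enumerate}
\item[\rm(1)] $[\om]$ is Poincar\'e dual to $[\Sigma]$.
\item[\rm(2)] $\om$ is zero at the points of $Z$, and $\om\w\om>0$ at all other
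points.
\item[\rm(3)] $\Sigma$ is $J$--holomorphic.
\item[\rm(4)] The obstruction $o(Z_i)\in\pi_3(S^2)=\Z$ to extending $J$ over a
4--ball neighborhood of $D_i$ equals $l_i$.
\item[\rm(5)] The restriction of $J$ to $X-\bigcup D_i$ determines the $\spinc$
structure $s$.
\item[\rm(6)] $\om$ is $g$--self-dual, and as a section of $\Lambda^2_+$ it is
transverse to zero.
\end{enumerate}
\end{theorem}

\begin{corollary}[{Gay and Kirby \cite[Theorem 1]{GK}}]\label{gk}
Suppose instead that
$c_1(s)\cdot\Sigma=2-2(\genus(\Sigma)+1)+\Sigma\cdot\Sigma$, and let $\Sigma'$
be obtained by summing $\Sigma$ with a standard torus near one of its points.
Then there are $\om$, $D_i\subset X-\Sigma$, $J$ and $g$ which satisfy
{\rm(1), (2), (5)} and {\rm(6)} and make $\Sigma'$ holomorphic, such that every
$o(Z_i)$ is $\pm1$, at least one is $-1$, and their sum is $d$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $\Sigma'$, with $l_1=-1$ and all $l_i=\pm1$. An
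ambient isotopy supported in the connected manifold $X-\Sigma'$ shrinks the
disks and carries them off $\Sigma$.
\end{proof}

In \cite{GK} it is also assumed that the exterior of $\Sigma$ can be built
without 3--handles. We will not need this.

\begin{example}
In $\#^3\C P^2$, let $\Sigma$ be a line in the first summand and let
$c_1(s)=(3,3,1)$, so that $d=0$. Theorem~\ref{main} makes the sphere $\Sigma$
itself holomorphic. The zero set can be two circles of opposite signs, or a
single circle with obstruction $0$.
\end{example}

\begin{remark}
The proof in \cite{GK} combines Kirby calculus, open books, Weinstein handles
and Lutz twists with Eliashberg's classification of overtwisted contact
structures \cite{El}. The later h--principle of Eliashberg and Murphy \cite{EM}
also produces symplectic cobordisms between overtwisted structures, but it
depends on the same classification. Apart from elementary topology, we quote
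only the Hodge theorem, interior elliptic estimates, unique continuation,
Darboux's theorem and the Hirzebruch--Hopf formula. The cost is that our forms
are not described handle by handle. We do not discuss the addenda in \cite{GK}
about configurations of surfaces.
\end{remark}

Several of the ideas below have earlier sources. That the zero set can be
changed by births and band moves goes back to unpublished work of Luttinger and
Simpson. Proofs were given by Taubes \cite{T2}, using the overtwisted
classification, and by Perutz \cite{P}, using normal forms and Moser arguments.
Perutz's paper is the closest to this one. Proposition~\ref{band} is
essentially his surgery theorem, the local shape of the forms in
Section~\ref{cutting} comes from the Luttinger--Simpson model as he presents
it, and he points out that surgery can make the circles bound disks. We prove
both moves directly from a single lemma, which needs no normal form near $Z$
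and also yields the obstructions. The description of $\spinc$ structures by
surfaces spanning $Z$ is due to Taubes \cite{T1}. The Thom forms of
Section~\ref{first} are the ones used in symplectic inflation \cite{McD}.
Concentrating self-dual harmonic forms near surfaces of positive square is
familiar from neck stretching, as in Scaduto's work on the period map
\cite{Sc}; here one $L^2$ inequality takes the place of gluing theory.

\section{The proof, with details deferred}\label{proof}

Call a closed 2--form $\om$ \emph{near-symplectic} if it vanishes on a closed
1--dimensional submanifold $Z$ and, for some metric and some $c>0$,
\begin{equation}\label{ns}
\om\w\om\ \ge\ c\,\dist(\cdot,Z)^2\vol .
\end{equation}
(For empty $Z$ we mean that $\om$ is symplectic.) A closed self-dual form which
is transverse to zero has this property. Conversely, if $\om$ is
near-symplectic and positive on $\Sigma$, then Lemma~\ref{metric} provides $g$
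and $J$ satisfying (3) and (6). Since a compatible $J$ is unique up to homotopy,
we only have to construct $\om$.

\begin{proof}[Proof of Theorem~\ref{main}]
In Section~\ref{first} (Proposition~\ref{firstform}) we find a near-symplectic
form $\om$ which is dual to $[\Sigma]$ and positive on $\Sigma$. All later
changes will be exact and supported away from $\Sigma$, so these two properties
will persist.

By Proposition~\ref{birth} we can create a pair of zero circles in any small
ball, so that one of them bounds a disk with any obstruction we like. Do this
$n$ times in disjoint balls, with obstructions $l_1,\dots,l_n$. Keep the disks
$D_2,\dots,D_n$, together with ball neighborhoods $B_2,\dots,B_n$ whose only
zeros are the $\p D_i$. Let $Z'$ be the union of the zero circles outside these
balls. The sole purpose of the first birth is to ensure that $Z'\neq\emptyset$.

Next we span $Z'$ by a surface which records $s$. Off the zero set, a
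compatible $J$ defines a $\spinc$ structure $s_J$, and $s=s_J\otimes L$ for a
line bundle $L$ with $2c_1(L)=c_1(s)-c_1(J)$. The adjunction formula for the
symplectic surface $\Sigma$ shows that $L|\Sigma$ is trivial. The zero set has a
natural orientation, for which $c_1(J)$ is $-2$ on linking spheres
(Section~\ref{prereq}), so $L$ has degree $1$ on these spheres.

Remove from $X$ the interiors of $B_2,\dots,B_n$ and of a tubular neighborhood
of $Z'$. Over what remains, take a generic section of $L$ which has no zeros on
$\Sigma$ or on the $\p B_i$, and which vanishes along $S^1\times\{\text{point}\}$
in each boundary component $S^1\times S^2$. Its zero set extends radially to a
compact oriented surface $F$ with oriented boundary $Z'$. Add tubes, missing
$\Sigma$ and the $B_i$, to make $F$ connected; this does not change its
homology class. Let $W$ be a thin regular neighborhood of $F$, and put
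$W'=W\cup B_2\cup\dots\cup B_n$. Then $L$ is trivial outside $W'$, and $W$
retracts to a graph because $\p F\ne\emptyset$. Thus
\begin{equation}\label{outside}
s_J=s\ \text{ on }X-W',\qquad H^2(X,X-W';\Z)\cong H_2(W';\Z)=0 .
\end{equation}

Choose disjoint arcs which cut $F$ into a disk. By Proposition~\ref{band} we
can change $\om$ inside $W$ so that $Z'$ undergoes oriented band moves along
arcs homotopic to these in $W$. The result is a single circle $Z_1$. It is
homotopic in $W$ to the boundary of the cut-open surface, and hence
null-homotopic in $W$. Homotopic embedded circles in a 4--manifold are
isotopic, so $Z_1$ bounds an embedded disk $D_1\subset W$.

The zero set is now $\p D_1\cup\dots\cup\p D_n$. Nothing has changed outside
$W$, so the $\spinc$ structure on $X$ determined by the new $J$ agrees with $s$
on $X-W'$. By \eqref{outside} the restriction $H^2(X;\Z)\to H^2(X-W';\Z)$ is
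injective, and so this $\spinc$ structure is $s$. Finally $o(Z_i)=l_i$ for
$i\ge2$, and the obstructions add up to $d$ by \eqref{hh}, so $o(Z_1)=l_1$.
\end{proof}

\section{Brief prerequisites}\label{prereq}

The wedge product on 2--forms has signature $(3,3)$, and a rank 3 subbundle of
$\Lambda^2$ is $\Lambda^2_+$ for some metric exactly when it is positive
definite \cite[Section 1.1]{DK}. Where a self-dual form is nonzero, it
determines together with the metric a compatible almost complex structure. The
next lemma is standard; compare \cite[Proposition 1]{ADK}.

\begin{lemma}\label{metric}
If $\om$ is near-symplectic and positive on $\Sigma$, there is a metric for
which $\om$ is self-dual and transverse to zero, and whose almost complex
structure makes $\Sigma$ holomorphic.
\end{lemma}

\begin{proof}
We need a positive definite 3--plane field containing $\om$. Near a point of
$Z$, write $\om=x_1\eta_1+x_2\eta_2+x_3\eta_3$, where the $x_i$ are normal
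coordinates and the $\eta_i$ are smooth. By \eqref{ns} the $\eta_i$ span such a
field near that point. On $X-Z$, use the metric of a compatible almost complex
structure preserving $T\Sigma$. Relative to a background metric, positive
definite 3--planes are graphs of linear maps $\Lambda^2_+\to\Lambda^2_-$ of norm
less than $1$, and those containing $\om$ form a convex set. So we may patch
with a partition of unity, keeping our choice near $\Sigma$. Transversality
follows from \eqref{ns}.
\end{proof}

On a small sphere linking $Z$, the map $\om/|\om|$ to the unit sphere of
$\Lambda^2_+$ has degree $\pm1$. The orthogonal complement of $\om$ in
$\Lambda^2_+$ is the canonical bundle of $J$, so $c_1(J)$ is $\pm2$ on the
linking sphere. We orient $Z$ so as to get $-2$. Near any point of $Z$, this
orientation depends only on the germ of $\om$ there.

Let $B$ be a 4--ball with $\om\w\om>0$ along $\p B$. For any metric on $B$, the
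straight line from $\om$ to its self-dual part $\om^+$ consists of forms which
are nondegenerate along $\p B$. So the obstruction $o(B)$ to extending $J$ over
$B$ is the Hopf invariant of $\om^+/|\om^+|\colon\p B\to S^2$, computed in a
trivialization of $\Lambda^2_+$ over $B$. An almost complex structure defined
outside disjoint balls $B_i$ gives a $\spinc$ structure $s$, which extends
uniquely to $X$, and the formula of Hirzebruch and Hopf \cite{HH} says that
\begin{equation}\label{hh}
\sum o(B_i)=\bigl(c_1(s)^2-3\sigma(X)-2\chi(X)\bigr)/4 .
\end{equation}
(Both sides are the Euler number of the positive spinor bundle.) As in
\cite{GK}, we use the generator of $\pi_3(S^2)$ for which \eqref{hh} holds.

\section{Constructing a first form}\label{first}

We begin with a form which is symplectic near enough surfaces to detect its
cohomology class, and is zero wherever it is not symplectic.

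\begin{lemma}\label{thom}
There are surfaces $\Sigma_0=\Sigma,\Sigma_1,\dots,\Sigma_k$ spanning
$H_2(X;\R)$, an open set $U$ containing them, and a closed 2--form $\tau$ dual
to $[\Sigma]$, such that $\tau\w\tau>0$ on $U$, $\tau=0$ outside $U$, and $\tau$
is positive on $\Sigma$.
\end{lemma}

\begin{proof}
Let the $e_j$ be integral classes forming a basis of $H_2(X;\R)$. For large $N$,
all products and squares of the classes $[\Sigma]$ and $N[\Sigma]\pm e_j$ are
positive. These classes span, and their sum is a positive multiple of
$[\Sigma]$. Represent them by connected surfaces $\Sigma_i$ in general
position, with $\Sigma_0=\Sigma$. If $\Sigma_i$ and $\Sigma_j$, $i<j$, have a
negative intersection point, they also have a positive one, and we remove both
by tubing $\Sigma_j$ along an arc in $\Sigma_i$. So we may assume that near each
intersection point the two surfaces are the complex axes in a small oriented
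chart $(z,w)\in\C^2$. In these charts put $a=|z|^2<1$ and $b=|w|^2<1$, and let
$\theta_z,\theta_w$ be the arguments.

Give $\Sigma_i$ a tubular neighborhood with radial function $r$, which is the
obvious product in the charts. Since $\Sigma_i\cdot\Sigma_i>0$, there is a
connection form $\alpha$ on the complement of the zero section with
$d\alpha=-\nu$, where $\nu$ is pulled back from any chosen area form on
$\Sigma_i$ of total area $2\pi\,\Sigma_i\cdot\Sigma_i$. In a chart where
$\Sigma_i=\{w=0\}$ we take $\nu=da\w d\theta_z$ and, after a change of gauge,
$\alpha=d\theta_w-a\,d\theta_z$. Let $f$ be a smooth function with $f(0)=1$,
$f'<0$ on $[0,\e)$ and $f=0$ on $[\e,\infty)$, and put
\[
\tau_i=-d\bigl(f(r^2)\alpha\bigr)=-f'(r^2)\,d(r^2)\w\alpha+f(r^2)\,\nu .
\]
This extends smoothly over $\Sigma_i$ and is $2\pi$ times a Thom form. It is
positive on $\Sigma_i$, has positive square on the tube $\{r^2<\e\}$, and
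vanishes elsewhere. For small $\e$, two different tubes meet only in the
charts, where
\[
\tau_i\w\tau_j=\bigl(f'(a)f'(b)(1-ab)+f(a)f(b)\bigr)\,
da\w d\theta_z\w db\w d\theta_w\ \ge\ 0 .
\]
For $j\ne0$ the surface $\Sigma$ meets the $j$th tube in fibers, so
$\tau_j\ge0$ on $\Sigma$. Let $U$ be the union of the tubes and let $\tau$ be
the appropriate positive multiple of $\sum\tau_i$.
\end{proof}

We will approximate $\tau$ by a self-dual harmonic form. To make the result
transverse to zero we use the next lemma, whose proof is a version of the
duality argument of Lax and Malgrange for Runge approximation \cite{Lax,Mal}.

\begin{lemma}\label{runge}
Fix a metric on $X$, a nonempty open set $V$ and a point $p\notin\overline V$.
Every element of $\Lambda^2_+$ at $p$ is the value of an exact 2--form which is
self-dual outside $V$.
\end{lemma}

\begin{proof}
Let $\zeta\in(\Lambda^2_+)_p$ be orthogonal to all such values; we must show
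that $\zeta=0$. By the Hodge theorem, each anti-self-dual form $\phi$ is
$d^-\lambda$ plus an element of the space $\mathcal H^-$ of anti-self-dual
harmonic forms, and $d\lambda$ is unique and depends continuously on $\phi$ in
the $C^\infty$ topology. So there is a distributional anti-self-dual form $\psi$
with
\begin{equation}\label{dual}
\psi(d^-\lambda)=\langle\zeta,d\lambda(p)\rangle
\quad\text{for all 1--forms }\lambda .
\end{equation}
Away from $p$ it is coclosed, hence harmonic. By the choice of $\zeta$, it
annihilates every $\phi$ which is supported in $V$ and orthogonal to the finite
dimensional space $\mathcal H^-$. Therefore it agrees on $V$ with an element of
$\mathcal H^-$. Subtract this element, which does not affect \eqref{dual}. A
harmonic form on a connected manifold which vanishes on an open set is zero
\cite{Ar}, so $\psi$ is now supported at $p$.

Thus $\psi(\phi)$ is a combination of derivatives of $\phi$ at $p$, of some order
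$m\ge0$, with principal symbol $P(\xi)\in(\Lambda^2_-)_p$. In \eqref{dual} take
$\lambda=f^{m+1}\beta/(m+1)!$, where $f(p)=0$, $df(p)=\xi$ and $\beta$ is any
1--form. The left side is $\langle P(\xi),\xi\w\beta\rangle$. If $m>0$ the right
side is zero. Nonzero anti-self-dual forms are nondegenerate, so this forces
$P=0$, contrary to the definition of $m$. Hence $m=0$, and the constant $P-\zeta$
is orthogonal to every $\xi\w\beta$. So $\zeta=P$ is both self-dual and
anti-self-dual, and $\zeta=0$.
\end{proof}

\begin{proposition}\label{firstform}
There is a near-symplectic form which is dual to $[\Sigma]$ and positive on
$\Sigma$.
\end{proposition}

\begin{proof}
Take $\tau$, $U$ and the $\Sigma_i$ from Lemma~\ref{thom}. Fix a compact
neighborhood $K\subset U$ of $\bigcup\Sigma_i$, a compact neighborhood
$K'\subset U$ of $K$, a metric $g_0$ on $X$, and a metric $g_1$ on $U$ for which
$\tau$ is self-dual.

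Let $\e>0$. Since $\tau$ vanishes outside $U$, there is a compact set $K''$ with
$K'\subset K''\subset U$ such that the $L^2(g_0)$ norm of $\tau$ on $X-K''$ is
less than $\e$. Put $g=\varphi g_1+(1-\varphi)g_0$, where $\varphi$ is a cutoff
function equal to $1$ on $K''$. If $\supp\varphi$ is close enough to $K''$,
bounded convergence shows that the $L^2(g)$ norm of $\tau$ on $X-K''$ is still
less than $\e$. Working with $g$ from now on, we have $\|\tau^-\|<\e$.

Let $\om_0$ be the orthogonal projection of $\tau$ to the self-dual harmonic
forms. It is the self-dual part of the harmonic representative of $[\tau]$, so
$\|\om_0\|^2\ge\int\tau\w\tau=\|\tau\|^2-2\|\tau^-\|^2$. Hence
\[
\|\tau-\om_0\|^2=\|\tau\|^2-\|\om_0\|^2\le2\|\tau^-\|^2<2\e^2 .
\]
On $K'$ the form $\tau-\om_0$ is closed and self-dual, hence harmonic, for the
fixed metric $g_1$. By the interior elliptic estimate it is $O(\e)$ in $C^0(K)$.
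In particular its periods on the $\Sigma_i$ are $O(\e)$. These surfaces span
$H_2(X;\R)$, so $[\tau-\om_0]=\sum c_i[\eta_i]$ with $c_i=O(\e)$, where $\eta_i$
is a fixed Thom form of $\Sigma_i$ supported in $K$. For small $\e$, the form
$\om_1=\om_0+\sum c_i\eta_i$ is therefore symplectic on $K$ and positive on
$\Sigma$. It is dual to $[\Sigma]$ and self-dual outside $K$.

Now fix $\e$ and $g$, and apply Lemma~\ref{runge} with $\overline V$ in the
interior of $K$. By compactness there is a finite dimensional space of exact
forms, self-dual outside $V$, whose values span $\Lambda^2_+$ at each point of
$X-K$. By Sard's theorem it contains arbitrarily small forms $\eta$ for which
$\om_1+\eta$ is transverse to zero in $\Lambda^2_+$ over $X-K$. Then
$\om_1+\eta$ is the form we want.
\end{proof}

\section{Cutting along a curve}\label{cutting}

Let $\om$ be near-symplectic. We work in an oriented chart $S\times\{|w|<r_0\}$,
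where $S\subset\C$ is open, with coordinates $z=x+iy$ and $w=u+iv$, and we put
$r=|w|$. Call the chart \emph{adapted} if all zeros of $\om$ in it lie on
$S\times0$ and
\[
\om=h(z)\,(dx\w dy+du\w dv)\quad\text{at the points of }S\times0,
\]
where $0$ is a regular value of $h$. On compact subsets of such a chart,
$\dist(\cdot,Z)^2$ is comparable to $h^2+r^2$.

Put $\vol=dx\w dy\w du\w dv$ and define $\Pf(\eta)$ by
$\eta\w\eta=2\Pf(\eta)\vol$. Any 2--form can be written
\begin{equation}\label{PRM}
\eta=P\,dx\w dy+R\,du\w dv+M,\qquad\text{and then}\quad\Pf(\eta)=PR+\Pf(M),
\end{equation}
where $M$ is \emph{mixed}, meaning that each of its terms contains one of
$dx,dy$ and one of $du,dv$. For a smooth function $q\colon S\to\C$, the mixed
form
\[
\Omega=\re(qw\,dz\w dw)
\]
has $\Pf(\Omega)=|q|^2r^2$. Our plan is to add a large multiple of $\Omega$ to
$\om$ and then switch off $R$. By \eqref{PRM} the value of $P$ no longer matters,
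so we can change $h$. Then we switch $R$ back on with the new sign.

\begin{lemma}\label{cut}
In an adapted chart, let $\gamma\subset S$ be an embedded circle in $\{h>0\}$, or
an embedded arc in $\{h\ge0\}$ meeting $\{h=0\}$ transversely and exactly at its
ends. Suppose that $q\neq0$ on $\gamma$ and that $\om\w\Omega\ge0$ near
$\p\gamma\times0$. Then there is a near-symplectic form $\om'$, differing from
$\om$ by an exact form supported arbitrarily close to $\gamma\times0$, and a
function $h'$ on $S$ with $0$ as a regular value, such that:
\begin{enumerate}
\item[\rm(a)] $\{h'\le0\}$ is the union of $\{h\le0\}$ and a thin band with core
$\gamma$.
\item[\rm(b)] The zero set of $\om'$ in the chart is $\{h'=0\}\times0$.
\item[\rm(c)] Along $S\times0$, the coefficients $P$ and $R$ of $\om'$ are
positive multiples of $h'$. Near the band, $\om'\w\Omega>0$ wherever $w\ne0$.
\end{enumerate}
\end{lemma}

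\begin{proof}
Fix cutoff functions $\rho$ and $\rho_1$ on $S$, with $\rho=1$ near $\gamma$ and
$\rho_1=1$ near $\supp\rho$. Take $\supp\rho_1$ so close to $\gamma$ that
$q\neq0$ on it, and that it meets $\{h=0\}$ only inside the neighborhood where
$\om\w\Omega\ge0$. Also fix a smooth nonincreasing function $\varphi$ which is
$1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\medskip\noindent\emph{Step 1: adding $A\Omega$.}
Let $A\ge1$ be a constant, to be chosen in Step 2. The 1--form
$Q=-\frac12\re(qw^2dz)$ satisfies $dQ=\Omega+O(r^2)\,dx\w dy$. Given $\e>0$,
choose a logarithmic cutoff function $\varphi_1(r)$, equal to $1$ near $0$ and
supported in $\{r\le\e\}$, with $|r\varphi_1'|\le\e$. Put
$\kappa_1=\rho_1\varphi_1$ and
\[
\om_1=\om+A\,d(\kappa_1Q)=\om+A\kappa_1\Omega+O(A\e r).
\]
For small $\e$ we have $\Pf(\om+A\kappa_1\Omega)\ge\frac12\Pf(\om)$. Near
$\p\gamma$ this holds because $\om\w\Omega\ge0$. On the rest of $\supp\kappa_1$ it
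holds because $\Pf(\om)$ is bounded below and $\Omega=O(\e)$. For fixed $A$, the
form $\om+A\kappa_1\Omega$ is $O(|h|+r)$, so the error term changes $\Pf$ by
$O(\e(h^2+r^2))$. Thus for small $\e$ the form $\om_1$ is near-symplectic, with
the same zeros as $\om$.

\medskip\noindent\emph{Step 2: switching off $R$.}
Put $\theta=u\,dv-v\,du$. Since the chart is adapted, the contraction of $\om$
with $r\p_r$ is $(h+O(r))\theta+O(r^2)dx+O(r^2)dy$. The radial homotopy formula in
$w$ therefore gives $\om=h\,dx\w dy+d\mu$, where
\[
\mu=k\theta+O(r^2)\,dx+O(r^2)\,dy,\qquad k=\tfrac12h+O(r),
\]
with smooth coefficients. Choose $\delta\le1/A$ so small that $\kappa_1=1$ near
$N=\supp\rho\times\{r\le2\delta\}$. All further changes take place in $N$. Put
$\kappa=\rho(z)\varphi(r/\delta)$ and $\om_2=\om_1-d(\kappa\mu)$. On $N$,
\[
\om_2=h\,dx\w dy+A\,dQ+d\bigl((1-\kappa)\mu\bigr).
\]
Its components are $P=h+O(r)$, $M=A\Omega+O(r)$ and
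\[
R=(1-\kappa)(2k+r\p_rk)-(r\p_r\kappa)\,k=m\,(h+O(r)),
\qquad m=1-\kappa-\tfrac12r\p_r\kappa .
\]
The last expression for $R$ uses that $1-\kappa$ and $-r\p_r\kappa$ are both
nonnegative. Because $Ar\le2$ and $r\p_r\kappa$ is uniformly bounded, the implied
constants and the upper bound for $m$ are independent of $A$ and $\delta$. So,
for a constant $C$ which is also independent of them,
\[
PR\ge\tfrac12(1-\kappa)h^2-Cr^2,\qquad \Pf(M)\ge(A^2|q|^2-CA)r^2,
\]
and $M\w\Omega\ge(2A|q|^2-C)r^2\vol$. Fix $A$ so large that on $N$
\begin{equation}\label{est}
\Pf(\om_2)\ge\tfrac12(1-\kappa)h^2+3r^2,\qquad \om_2\w\Omega\ge3r^2\vol ,
\end{equation}
and then fix $\varphi_1$ and $\delta$.

\medskip\noindent\emph{Step 3: changing $h$.}
We claim that $h'$ can be chosen to satisfy (a) with
$(h'-h)\,dx\w dy=d\beta$, where $\beta$ is compactly supported in the interior of
$\{\rho=1\}$ and is as $C^0$--small as we please. Take coordinates $(a,b)$ on a
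strip or annulus in that interior, with $\gamma\subset\{a=0\}$. Produce the band
by changing $h$ only in $\{|a|<t\}$, by an amount bounded independently of $t$.
Restore the integral by adding an $O(t)$ multiple of a fixed bump function
supported in the part of the strip or annulus where $h>0$ and $a\ne0$. For small
$t$ this creates no new zeros. Write $(h'-h)\,dx\w dy=f\,da\w db$ and
$\bar f(b)=\int f\,da$, and fix a bump function $e(a)$ of integral $1$. Since
$\int|f|\,da=O(t)$ and $\int\bar f\,db=0$, the form
\[
\beta=\Bigl(\int^a(f-e\bar f)\,da\Bigr)db-e(a)\Bigl(\int^b\bar f\,db\Bigr)da
\]
is a compactly supported primitive of size $O(t)$. This proves the claim.

Put $\om_3=\om_2+d\bigl(\varphi(2r/\delta)\beta\bigr)$. On the support of the new
term we have $R=0$, so the change in $P$ does not affect \eqref{est}. The change
in $M$ is confined to $\{\delta/2\le r\le\delta\}$ and is as small as we please.
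So we can fix $h'$ and $\beta$ such that \eqref{est} holds for $\om_3$, with
$2r^2$ in place of $3r^2$.

\medskip\noindent\emph{Step 4: switching $R$ back on.}
Put $\om'=\om_3+\frac12\e'\,d(\kappa h'\theta)$ for small $\e'>0$. On the compact
set $N\cap\{r\ge\delta/2\}$ the form $\om_3$ is symplectic, and hence so is
$\om'$. For $r\le\delta/2$ we have $\kappa=\rho$, $P=h'+O(r)$ and
$(1-\rho)h=(1-\rho)h'$. There the new term adds $\e'\rho h'$ to $R$ and
$O(\e'r)$ to $M$. So for small $\e'$,
\[
\Pf(\om')\ge\tfrac12(1-\rho+\e'\rho)\,h'^2+r^2,\qquad \om'\w\Omega\ge r^2\vol .
\]
Along $S\times0$ we have $\om'=h'\,dx\w dy+(1-\rho+\e'\rho)h'\,du\w dv$, and
outside $N$ we have $\om'=\om_1$. Thus $\om'$ is near-symplectic and satisfies
(b) and (c).
\end{proof}

\section{Births and bands}\label{moves}

The two moves used in Section~\ref{proof} are the two cases of Lemma~\ref{cut}.
As before, $\om$ is near-symplectic with zero set $Z$.

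\begin{proposition}\label{birth}
Let $l\in\Z$. By adding an exact form supported in any given ball in $X-Z$, we
can change $\om$ to a near-symplectic form with two more zero circles. One of
them bounds a disk in that ball, and the disk has a 4--ball neighborhood $B$
which contains no other zeros and has $o(B)=l$.
\end{proposition}

\begin{proof}
A Darboux chart is adapted, with $h=1$. Let $\gamma=\{|z|=t\}$ be a small circle,
and let $q$ be nonzero on $\gamma$ with only transverse zeros inside it. Apply
Lemma~\ref{cut}. The new circles bound a thin annulus about $\gamma$, on which
$q\ne0$. The inner one bounds a disk in $S\times0$, and we take
$B=\{|z|\le t,\ r\le r_1\}$ with $r_1$ small.

For the flat metric, write the self-dual part of $\om'$ as
$f\,(dx\w dy+du\w dv)+\re(G\,dz\w dw)$ with $(f,G)\in\R\oplus\C$. By (c), at
every point of $\p B$ we have $fh'>0$ or $\re(G\,\overline{qw})>0$. Indeed the
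second inequality holds when $z$ is near the annulus and $w\ne0$, and the first
holds at the remaining points if $r_1$ is small. So on $\p B$ the straight line
homotopy from $(f,G)$ to $(h',qw)$ avoids zero, and $o(B)$ is the Hopf invariant
of
\[
(h',qw)/|(h',qw)|\colon\p B\to S^2 .
\]
The poles $(\pm1,0)$ are regular values of this map. The preimage of $(-1,0)$ is
the circle $\gamma\times0$. The preimage of $(1,0)$ has one circle
$\{z_0\}\times\{r=r_1\}$ for each zero $z_0$ of $q$ inside $\gamma$. Each of these
links $\gamma\times0$ once, and is oriented according to the sign of $z_0$. So up
to a universal sign, $o(B)$ is the algebraic number of zeros of $q$ inside
$\gamma$, which we may choose freely.
\end{proof}

\begin{proposition}\label{band}
Let $W\subset X$ be open. Any path in $W$ between distinct points
$p_0,p_1\in Z$ is homotopic in $W$, with fixed ends, to an embedded arc $\gamma$
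which meets $Z$ only at its ends and has the following property. By adding an
exact form supported arbitrarily close to $\gamma$, we can change $\om$ to a
near-symplectic form whose zero set is obtained from $Z$ by an oriented band
move along $\gamma$.
\end{proposition}

\begin{proof}
Choose a metric making $\om$ self-dual. At each $p_i$ take oriented coordinates
$(x,y,u,v)$, centered and orthonormal at $p_i$, in which $Z$ is the $x$--axis. The
linear part of $\om$ is self-dual and independent of $x$, so it is
$dx\w E+\star_3E$ for a linear 1--form $E$ in $(y,u,v)$. The matrix of $E$ is
symmetric and traceless because $d\om=0$, and invertible by transversality. After
a rotation of $(y,u,v)$, the linear part is
\begin{equation}\label{linear}
ay\,(dx\w dy+du\w dv)+bu\,(dx\w du-dy\w dv)+cv\,(dx\w dv+dy\w du),
\end{equation}
with $a+b+c=0$ and $abc\ne0$. Rotations permute $a,b,c$ arbitrarily, and
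reversing $x$ and $v$ changes all three signs. So we can arrange that $b>0>c$ at
both points, with $a>0$ at $p_0$ and $a<0$ at $p_1$.

Homotope the path to an embedded arc $\gamma$, with interior disjoint from $Z$,
which leaves $p_0$ along the positive $y$--axis and reaches $p_1$ along the
negative $y$--axis. By \eqref{linear}, $\om(\p_x,\dot\gamma)>0$ at interior points
near both ends. The condition $\om(\xi,\dot\gamma)>0$ is convex, so we can extend
$\p_x$ to a vector field $\xi$ along $\gamma$ which satisfies it at all interior
points. Prolong $\gamma$ slightly and thicken it in the direction of $\xi$. This
gives an embedded strip $S$ with coordinates $(x,y)$, in which
$\gamma=\{0\}\times[0,1]$. We take it to agree near each end with the coordinate
$(x,y)$--plane, with $y$ shifted by $1$ at $p_1$.

Write $\om|_S=h\,dx\w dy$. If $S$ is thin, then $h$ is positive for $0<y<1$ and
vanishes transversely and exactly along $Z\cap S=\{y=0\}\cup\{y=1\}$. All
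components of $\om$ vanish there, so $\om/h$ is a smooth section of
$\Lambda^2T^*X$ along $S$. It equals $dx\w dy+du\w dv$ at $p_0$ and $p_1$, so
after shrinking $S$ it is nondegenerate everywhere. Choose a symplectic frame of
the $(\om/h)$--orthogonal complement of $TS$ which is $(\p_u,\p_v)$ at $p_0$ and
$p_1$. This is possible because $SL_2(\R)$ is connected. A thin tubular
neighborhood built from this frame is an adapted chart, in which the linear parts
of $\om$ at $p_0$ and $p_1$ are still given by \eqref{linear}.

Take $q=1$, so that $\Omega=u\,(dx\w du-dy\w dv)-v\,(dx\w dv+dy\w du)$. The mixed
part of $\om$ vanishes along $S\times0$. Hence $\om\w\Omega/\vol$ is a quadratic
form in $(u,v)$ with smooth coefficients. At $p_i$ this quadratic form is
$2(bu^2-cv^2)$, which is positive definite. So $\om\w\Omega\ge0$ near both ends,
and Lemma~\ref{cut} performs a band move along $\gamma$. The natural orientations
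of the old and new zero sets agree away from $\gamma$, since the forms agree
there. Thus the move respects orientations.
\end{proof}

\end{document}
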